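# A short proof of Jaffe's degree bound for set-theoretic complete intersections in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. Conventions. Part I: §1 The conormal sequence; §2 The genus of a curve on a surface. Part II: §3 Theorem X; §4 Theorems I and A. References.

## Introduction

We give an elementary proof of Jaffe's bound on the degrees of two surfaces which cut out a smooth space curve. The ground field is algebraically closed, of any characteristic. Consider surfaces $S,T\subset\mathbb P^3$ of degrees $s\le t$, with disjoint singular loci, whose intersection is supported on a smooth curve $C$ of degree $d$ and genus $g$.

The leading result of Jaffe's paper [8] is his theorem (X): unless $C$ is a complete intersection, $s$ and $t$ are less than $2d^4$. His proof also gives $s<2d^2$. Under the same hypotheses we show that
$$s<2d^2,\qquad t\le d^4 .$$
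The proof occupies §§1–3. It has two ingredients, one for the case where $S$ has a singular point on $C$ and one for the case where it has none.

The first ingredient is an identity. Let $p$ count the singular points of $S$ on $C$, with multiplicity, and put $e=p+2g-2-d(s-4)$. Taking degrees in one exact sequence of vector bundles on $C$ gives
$$t\,(es-d^2)=dp. \tag{$*$}$$
If $p>0$, then $t$ divides $dp$. Since $p\le d(s-1)$, both bounds follow in a few lines.

The second ingredient is a genus bound. If $p=0$, then $(*)$ says nothing about $t$, and one has to prove that $C$ is a complete intersection. But $(*)$ now reads
$$2g-2=d^2/s+d(s-4).$$
This is the case of equality in Halphen's bound for the genus of a curve on a surface of degree $s$. A Hilbert function count shows that only complete intersections attain it.

We compare this with earlier work. Jaffe derives a divisibility condition from the intersection ring of an iterated blowup, and again, more quickly, from an Euler characteristic ([8] 13.6). He bounds $s$ and $t$ by an analysis of that condition. To exclude $p=0$, he proves that $\operatorname{Pic}(S)/\operatorname{Pic}(\mathbb P^3)$ is torsion-free for normal $S$ ([8] 13.2). That step uses Grothendieck's Lefschetz theory for infinitesimal neighborhoods and, in positive characteristic, two further arguments with logarithmic differentials. Robbiano [9] had treated smooth $S$ in characteristic zero.

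The closest later work that we know is Ellia's [4], in characteristic zero. Using the primitive multiple structures of Bănică and Forster [1], he obtains a relation equivalent to $(*)$. He deduces finiteness of the possible degrees by bounding $e$ and $s$ and then solving for $t$ ([4] prop. 3). Solving for $t$ requires $es\ne d^2$, so this argument does not dispose of the case $p=0$.

Neither ingredient is new in itself. The exact sequence belongs to the theory of [1], and our use of the integer $e$ follows [4]. The genus bound is classical (see Gruson–Peskine [5] and Harris [6]), and we prove it by the method of the numerical character from [5]. We give that proof in full, since we need it in all characteristics and without the customary assumption $d>s(s-1)$. Our contribution is to notice that the genus bound replaces the whole Picard group argument, and that the form $(*)$ makes the remaining arithmetic immediate.

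In §4, which is not needed for (X), we recover the other two theorems of [8] that assume disjoint singular loci. These are (I), which computes Jaffe's blowup invariants, and (A), which gives $d\le g+3$ when $S$ has rational singularities in characteristic zero. No classification of curves through rational double points is needed. Theorems (B), (Q), (II) and (III) of [8] allow common singular points and are not treated here. For a recent extension of (B), see [2].

## Conventions

1. The ground field $k$ is algebraically closed. Its characteristic is arbitrary except in (4.3). Points are closed points.

2. Curves are integral. A *surface* is the subscheme of $\mathbb P^3$ defined by a nonconstant form. It need not be reduced or irreducible.

3. *Hypothesis* (H) is the following. The surfaces $S=V(F)$ and $T=V(G)$ have degrees $s$ and $t$, the set $S\cap T$ is a smooth curve $C$ of degree $d$ and genus $g$, and $\operatorname{Sing}(S)\cap\operatorname{Sing}(T)=\emptyset$. This hypothesis is symmetric in $S$ and $T$.

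4. Under (H), $n$ denotes the intersection multiplicity of $S$ and $T$ along $C$, so that $nd=st$ by Bézout's theorem. A complete intersection has no embedded points. Hence if $n=1$, then $C=S\cap T$ as schemes.

# Part I. Two numerical formulas

## 1. The conormal sequence

Assume (H). Let $\mathcal I$ be the ideal sheaf of $C$, and let $\mathcal J$ be that of the scheme $S\cap T$.

**Lemma 1.1.** *Let $P\in C$. Choose one of the two surfaces which is smooth at $P$, and let $x$ be its local equation. Then $x$ extends to a regular system of parameters $x,y,z$ of $\mathcal O_{\mathbb P^3,P}$ such that $\mathcal I_P=(x,y)$ and the other surface has local equation $xh+uy^n$, with $u$ a unit. In particular, $\mathcal J_P=(x,y^n)$.*

*Proof.* The ring $\mathcal O_{\mathbb P^3,P}/(x)$ is regular, hence factorial, and the smooth curve $C$ is defined in it by a regular parameter $y$. In this ring the equation of the other surface vanishes only along $C$, so it is a unit times a power of $y$. The exponent is the intersection multiplicity. ∎

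The conormal bundle $N^*=\mathcal I/\mathcal I^2$ has rank two and degree $2-2g-4d$. The form $F$ gives a section of $N^*(s)$, which vanishes exactly at the singular points of $S$ on $C$.

**Definition.** If $C\not\subset\operatorname{Sing}(S)$, let $p$ be the length of the zero scheme of this section, and let
$$e=p+2g-2-d(s-4).$$

Locally, if $\mathcal I=(x,y)$ and $F=ax+by$, the zero scheme is cut out on $C$ by $a$ and $b$. Hence every partial derivative of $F$ vanishes on it. Some partial derivative is not identically zero on $C$, so
$$0\le p\le d(s-1). \tag{1}$$

**Proposition 1.2.** *Assume that $n\ge2$ and $C\not\subset\operatorname{Sing}(S)$. Then $ne=dt+p$. Equivalently,*
$$t\,(es-d^2)=dp.$$

*Proof.* Put $M=(\mathcal J+\mathcal I^2)/\mathcal I^2$ and $L=\mathcal I/(\mathcal J+\mathcal I^2)$. In the coordinates of (1.1) we have $\mathcal J+\mathcal I^2=(x,y^2)$. Thus $M$ is a line subbundle of $N^*$ with local generator $x$, and $L=N^*/M$ is a line bundle with local generator $y$. The section defined by $F$ lies in $M(s)$ and has $p$ zeros. Therefore
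$$\deg M=p-ds,\qquad \deg L=(2-2g-4d)-(p-ds)=-e .$$

The $\mathcal O_C$-module $\mathcal J/\mathcal I\mathcal J$ has the local basis $x,y^n$, and the generators $F,G$ of $\mathcal J$ identify it with $\mathcal O_C(-s)\oplus\mathcal O_C(-t)$. It maps onto $M$, with kernel generated locally by $y^n$.

We have $\mathcal I^n\subset\mathcal J$ and $(\mathcal J+\mathcal I^2)\,\mathcal I^{n-1}\subset\mathcal I\mathcal J$. Hence multiplication defines a map $L^{\otimes n}\to\mathcal J/\mathcal I\mathcal J$, which sends $y^{\otimes n}$ to $y^n$. We obtain an exact sequence
$$0\to L^{\otimes n}\to\mathcal O_C(-s)\oplus\mathcal O_C(-t)\to M\to0 .$$
Taking degrees gives $-ds-dt=-ne+p-ds$, that is, $ne=dt+p$. For the second form, multiply by $d$ and use $nd=st$. ∎

## 2. The genus of a curve on a surface

Hypothesis (H) plays no role in this section.

**Proposition 2.1.** *Let $S$ be a surface of degree $s$ with finitely many singular points, and let $C\subset S$ be a smooth curve of degree $d$ and genus $g$. Then*
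$$2g-2\le d^2/s+d(s-4).$$
*If equality holds, then $C$ is the scheme-theoretic intersection of $S$ with another surface.*

*Proof.* By Bertini's theorem ([7] II 8.18 and 8.18.1), a general plane section of $S$ is smooth, hence integral, and a general plane meets $C$ in a reduced set $\Gamma$ of $d$ points. Choose coordinates $x,y,z,w$ so that $w=0$ is such a plane and $(0:0:1:0)\notin S$. Let $F$ be the equation of $S$, and put
$$A=k[x,y,z,w]/(F),\qquad B=A/wA,\qquad R=k[x,y].$$
Then $A$ and $B$ are domains, and $B$ is a free $R$-module with basis $1,z,\dots,z^{s-1}$. Let $\mathfrak a\subset A$ be the ideal of $C$, and let $\mathfrak b\subset B$ be the ideal of $\Gamma$.

A general linear form in $x,y$ vanishes at no point of $\Gamma$, so it is a nonzerodivisor on the one-dimensional ring $B/\mathfrak b$. By the Auslander–Buchsbaum formula, $B/\mathfrak b$ has projective dimension one over $R$. Hence $\mathfrak b$ is $R$-free of rank $s$. Choose a homogeneous basis $m_0,\dots,m_{s-1}$, of degrees $a_0\le\dots\le a_{s-1}$.

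We claim that $a_{i+1}\le a_i+1$ for $0\le i\le s-2$. Otherwise, for degree reasons, $Rm_0+\dots+Rm_i$ is stable under multiplication by $z$. It then contains $Bm_0\cong B$, which is impossible because $B$ has rank $s>i+1$. Consequently
$$b_i=a_i-i\ \text{ is nonincreasing},\qquad c_i=a_i+i\ \text{ is strictly increasing}.$$

Since $w$ is a nonzerodivisor on $A/\mathfrak a$, the module $\mathfrak a/w\mathfrak a$ embeds in $B$ as an ideal. This ideal defines the scheme $\Gamma$, so it lies in $\mathfrak b$ with finite colength, say $\delta$. Write $\phi(j)=(j+1)(j+2)/2$. Summing the Hilbert functions of $A/wA$ and $\mathfrak a/w\mathfrak a$ over degrees $\le j$, we get for large $j$
$$\dim A_j=\sum_{i=0}^{s-1}\phi(j-i),\qquad \dim\mathfrak a_j=\sum_{i=0}^{s-1}\phi(j-a_i)-\delta .$$
The difference is the Hilbert polynomial of $C$:
$$dj+1-g=\delta+\tfrac12\sum_i b_i\,(2j+3-c_i).$$
Comparing coefficients gives $\sum b_i=d$ and $\sum b_ic_i=2g-2+3d+2\delta$. Since $c_i=b_i+2i$, we also have $\sum c_i=d+s(s-1)$. Substitute these values in Chebyshev's identity
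$$\Big(\sum b_i\Big)\Big(\sum c_i\Big)-s\sum b_ic_i=\sum_{i<l}(b_i-b_l)(c_l-c_i).$$
The result is
$$\frac{d^2}{s}+d(s-4)-(2g-2)\;=\;2\delta+\frac1s\sum_{i<l}(b_i-b_l)(c_l-c_i).$$
Every term on the right is nonnegative, which proves the inequality.

If equality holds, then $\delta=0$ and all the $b_i$ are equal, so $a_0=b_0=d/s$. Thus $m_0$ lifts to a nonzero element of $\mathfrak a$ of degree $d/s$. This element cuts out on $S$ a complete intersection of degree $d$ which contains $C$. Having no embedded points, that scheme equals $C$. ∎

# Part II. Surfaces with disjoint singular loci

## 3. Theorem X

**Theorem 3.1 ("X").** *Assume (H), with $s\le t$. If $C$ is not a complete intersection, then*
$$s<2d^2\qquad\text{and}\qquad t\le d^4 .$$
*In particular, $\deg(S)$ and $\deg(T)$ are both less than $2d^4$.*

We first settle the case in which one of the surfaces is smooth along $C$.

**Lemma 3.2.** *Assume (H). If $S$ or $T$ is smooth at every point of $C$, then $C$ is a complete intersection.*

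*Proof.* By symmetry we may suppose that the surface is $S$. We may also suppose that $n\ge2$. The closed set $\operatorname{Sing}(S)$ misses the surface $T$, so it is finite. Since $p=0$, (1.2) gives $e=d^2/s$, while by definition $e=2g-2-d(s-4)$. Hence equality holds in (2.1). ∎

*Proof of (3.1).* By (3.2), each of $S$ and $T$ has a singular point on $C$. At such a point of $T$ the surface $S$ is smooth, so $C\not\subset\operatorname{Sing}(S)$. Thus $p$ is defined, and $p>0$. Also $n\ge2$.

Put $\gamma=es-d^2$. By (1.2) and (1),
$$0<t\gamma=dp\le d^2(s-1).$$
Since $t\ge s$, the integer $\gamma$ satisfies $1\le\gamma<d^2$. Since $es=d^2+\gamma$ is positive, $e\ge1$. Therefore
$$s\le d^2+\gamma<2d^2,\qquad t\le\frac{d^2(d^2+\gamma-1)}{\gamma}=d^2\Big(1+\frac{d^2-1}{\gamma}\Big)\le d^4 .\qquad ∎$$

**Remark 3.3.** The numerically possible degrees for given $(d,g)$ can be listed by hand. We saw that $e\geq 1$ and $es>d^2$, and (1) gives $e\le 3d+2g-2$. Eliminating $p$ from (1.2), we find
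$$(es-d^2)(et-d^2)=d^4-de\,(4d+2g-2-e).$$
For a rational quartic this reads $(es-16)(et-16)=4\big((e-7)^2+15\big)$, with $1\le e\le10$. The solutions with $3\le s\le t$, $es>16$ and $4\mid st$ are the fifteen pairs found in [8] and [4]:

| $e$ | $(s,t)$ |
|---|---|
| 1 | (17,220), (18,118), (19,84), (20,67), (22,50), (28,33) |
| 2 | (9,48), (10,28), (12,18), (13,16) |
| 3 | (6,26) |
| 5 | (4,7) |
| 6 | (3,8), (4,4) |
| 7 | (3,4) |

## 4. Theorems I and A

We recall Jaffe's invariants $p_i(S,C)$, defined when $C\not\subset\operatorname{Sing}(S)$. Let $S_1\to S$ be the blowup along $C$. The scheme-theoretic inverse image of $C$ consists of a section $C_1$ and some exceptional curves. The total multiplicity of the exceptional curves is $p_1(S,C)$, and $p_{i+1}(S,C)=p_i(S_1,C_1)$.

Throughout this section we assume (H) and write
$$r=d\,[\,n(s-4)+t\,]+(2-2g)\,n .$$

**Theorem 4.1 ("I").** *If $n\ge2$ and $C\not\subset\operatorname{Sing}(S)$, then*
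$$p_1(S,C)=\dots=p_{n-1}(S,C)=p=\frac r{n-1}.$$

*Proof.* Substituting the definition of $e$ into $ne=dt+p$ gives $(n-1)p=r$.

The blowups are isomorphisms over the smooth points of $S$. At a singular point $P\in C$ of $S$, the surface $T$ is smooth. By (1.1), $S$ has a local equation
$$f=xh+uy^n,\qquad C=V(x,y). \tag{2}$$
The contribution $p_P$ of $P$ to $p$ is the order of vanishing of $h|_C$.

Blow up the ambient space along $C$, and let $(X:Y)$ be the fiber coordinates on the exceptional divisor. Since $n\ge2$, the strict transform $S_1$ meets that divisor in $X\cdot h|_C=0$. This is the section $C_1=\{X=0\}$ plus $p_P$ times the fiber over $P$. So $P$ contributes $p_P$ to $p_1(S,C)$.

In the chart $x=x_1y$, which contains $C_1$, the surface $S_1$ has equation $x_1h+uy^{n-1}$, and $C_1=V(x_1,y)$. This has the form (2), with the exponent lowered by one and the same restriction of $h$ to the curve. The computation therefore repeats for the $n-1$ exponents $n,n-1,\dots,2$. ∎

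The next lemma is a variant of ([8] 12.1) which also covers $s\le3$.

**Lemma 4.2.** *If $s\le t$ and $r<s(2s^2-6s+7)/3$, then $d\le g+3$.*

*Proof.* Suppose that $d\ge g+4$. Then $2-2g\ge10-2d$, and $n=st/d$ gives
$$r\ge t\beta,\qquad\text{where}\quad\beta=s(s-6)+d+\frac{10s}{d}\ \ge\ s(s-6)+2\sqrt{10s}.$$
For $s\ge5$ we have
$$3\beta-(2s^2-6s+7)\ge(s-6)^2+6\sqrt{10s}-43>0 .$$
Since $t\ge s$, this contradicts the hypothesis. For $s=1,2,3,4$ the hypothesis says that $r\le0,1,6,19$ respectively, and each case is again contradictory:

- If $s=1$, then $\beta>0$, so $r>0$.
- If $s=2$, then $\beta=1+(d-4)(d-5)/d\ge1$, so $r\ge2$.
- If $s=3$, then $\beta=2+(d-5)(d-6)/d\ge2$. Hence $t=3$ and $d\in\{5,6\}$, whereas $d$ divides $st=9$.
- If $s=4$, then $\beta>4$, so $t=4$ and $d\mid16$. But then $\beta\ge5$, so $r\ge20$. ∎

**Theorem 4.3 ("A").** *Assume (H), with $s\le t$ and $\operatorname{char}k=0$. If $S$ has only rational singularities, then $d\le g+3$.*

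*Proof.* By the Lefschetz principle we may take $k=\mathbb C$. We use the following standard facts (see [3]). A rational singularity $P$ of a surface in $\mathbb P^3$ is a rational double point. Its minimal resolution is crepant, and the number of exceptional curves equals the Milnor number $\mu_P$, the colength of the ideal of partial derivatives of a local equation.

The minimal resolution $\tilde S$ of $S$ therefore has $K^2=s(s-4)^2$, $q=0$ and $p_g=\binom{s-1}3$. By Noether's formula,
$$h^{1,1}(\tilde S)=10(1+p_g)-K^2=s(2s^2-6s+7)/3 .$$
The exceptional curves span a negative definite subspace of $H^{1,1}$, orthogonal to the pullback of a plane section. Hence, as in ([8] 11.3), $\sum_P\mu_P<h^{1,1}(\tilde S)$. By (4.2), it now suffices to show that $r\le\sum_P\mu_P$.

If $n=1$, then $r=0$ by adjunction. Let $n\ge2$, and let $P\in C$ be a singular point of $S$. The partial derivatives of the equation (2) lie in the ideal $(x,h,y^{n-1})$. Since $x,h,y$ is a regular sequence generating an ideal of colength $p_P$, the ideal $(x,h,y^{n-1})$ has colength $(n-1)p_P$. Thus $\mu_P\ge(n-1)p_P$. Summing over $P$ and using (4.1), we get $\sum_P\mu_P\ge(n-1)p=r$. ∎
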